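\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\title{A short proof of Krause's characterization of the Gabriel-Roiter measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18E10; Secondary: 06A07, 16G10}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ind}{\operatorname{ind}\nolimits}
\def\e{\varepsilon}
\def\m{\mu}
\def\la{\lambda}
\def\A{{\mathcal A}}
\def\bbN{\mathbb N}
\def\bbR{\mathbb R}

\begin{document}

\begin{abstract}
Krause showed that three axioms determine how the Gabriel-Roiter
measure orders the indecomposable objects of an abelian length
category. We give a short proof of this theorem and of its general
form for partially ordered sets. Existence comes from a rounding
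inequality for polynomials with integer coefficients. Uniqueness is a
single induction on pairs and needs no Gabriel-Roiter filtrations.
\end{abstract}

\maketitle

The Gabriel-Roiter measure goes back to Roiter's solution of the first
Brauer-Thrall conjecture \cite{Ro}. It was defined by Gabriel \cite{G},
and Ringel developed it into a tool for algebras of infinite
representation type \cite{R1,R2}. Krause proved that the order which it
induces on the indecomposable objects is characterized by three axioms
\cite[Theorem~3.1]{K1}, deducing this from a theorem about partially
ordered sets \cite[Theorem~1.7]{K1}. His approach has since been carried
over to exact and to extriangulated categories; see \cite[\S7]{BHLR} and
\cite[\S3]{WW}.

The purpose of this note is to prove both theorems, in their full
generality, by a simpler argument. The closest earlier proofs are the
original one and its version for integer valued length functions in
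\cite[\S1.6]{K2}. In both, the axioms are verified by means of a lemma
on the lexicographic order and a recursion formula. For uniqueness one
constructs, inside an induction, Gabriel-Roiter filtrations with respect
to an arbitrary map satisfying the axioms. In \cite{K1} this involves
proving a finiteness statement at the same time. One then locates the
last place where two filtrations agree and runs a further iteration
from there.

The first section contains the new proof. We write the measure as a
polynomial whose degree is the length. The third axiom then becomes a
form of the fact that $m<n$ implies $m+1\leq n$ for integers. For
uniqueness we compare $x$ with $y$, assuming that each has already been
compared with the elements below the other. The axioms settle this in
one step, so no filtration has to be constructed and no maximum has to
be found. The second section transfers the result to length categories.

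Several ingredients are borrowed. The definition by chains is Gabriel's,
in the generality of \cite{K1}. Our polynomials are a formal version of
the sums $\sum 2^{-i}$ used by Ringel \cite{R2}, see also
\cite[Example~1.2]{K1}, and their ordering is the classical one of Hahn
\cite{H}. The induction on pairs follows the pattern by which Conway
compares two numbers \cite{C}. An induction on the sum of two lengths
also occurs in \cite[Proposition~3.2]{K1}, where it serves to prove
Gabriel's main property. No result from these sources is needed below.

\section{Chains and polynomials}

\subsection*{Length functions}
Fix a partially ordered set $S$. Following \cite{K1}, a map $\la$ from
$S$ to a partially ordered set $T$ is called a {\em length function} if
it has these properties.
\begin{enumerate}
\item[(L1)] If $x<y$, then $\la(x)<\la(y)$.
\item[(L2)] Any two values of $\la$ are comparable.
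\item[(L3)] For each $x\in S$, the set $\{\la(x')\mid x'\leq x\}$ is finite.
\end{enumerate}
Let $\la_0(x)$ be the cardinality of the set in (L3). By (L1), we have
$\la_0(x')<\la_0(x)$ whenever $x'<x$. In view of (L2), we replace $T$ by
$\la(S)$ and assume from now on that $T$ is totally ordered.

\subsection*{Polynomials}
Let $G$ be the free abelian group on symbols $\e^t$ with $t\in T$. We
call its elements {\em polynomials}. The {\em degree} of a non-zero
polynomial is the largest exponent occurring in it, and its {\em lowest
term} is the term with the smallest exponent. The zero polynomial has
degree $-\infty$. Write $f<g$ if $g-f$ is non-zero and its lowest term
has a positive coefficient. A sum of positive polynomials is positive,
so this is a total order on $G$, compatible with addition.

\begin{lem}\label{le:round}
If $f<g$ are polynomials of degree at most $t$, then $f+\e^t\leq g$.
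\end{lem}
\begin{proof}
Let $a\e^s$ be the lowest term of $g-f$, so that $a\geq 1$ and $s\leq t$.
If $s<t$, then this is also the lowest term of $g-f-\e^t$. If $s=t$,
then $g-f-\e^t=(a-1)\e^t\geq 0$.
\end{proof}

\subsection*{The chain length function}
For $x\in S$ put
$$\la^*(x):=\max\{\e^{\la(x_1)}+\dots+\e^{\la(x_n)}\mid
n\geq 1,\ x_1<\dots<x_n=x\text{ in }S\}.$$
The exponents in each sum are strictly increasing and belong to the
finite set in (L3). Hence the maximum exists, and it is a positive
polynomial of degree $\la(x)$.

This is the {\em chain length function} of \cite{K1} in a different
notation. Indeed, identify a finite subset $I\subseteq T$ with
$\sum_{t\in I}\e^t$. Then $I<J$ means that the least element of the
symmetric difference belongs to $J$, which is the lexicographic order
used there.

\subsection*{The characterization}
We can now prove the combinatorial form of Krause's theorem.

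\begin{thm}[Krause]\label{th:poset}
For a length function $\la\colon S\to T$, consider the following
conditions on a map $\m$ from $S$ to a partially ordered set, where $x$
and $y$ run through $S$.
\begin{enumerate}
\item[(M1)] If $x\leq y$, then $\m(x)\leq\m(y)$.
\item[(M2)] If $\m(x)=\m(y)$, then $\la(x)=\la(y)$.
\item[(M3)] If $\la(x)\geq\la(y)$ and $\m(x')<\m(y)$ for all $x'<x$,
then $\m(x)\leq\m(y)$.
\end{enumerate}
The map $\la^*$ satisfies these conditions. If $\m$ and $\m'$ are any
two maps satisfying them, then
$$\m(x)\leq\m(y)\quad\Longleftrightarrow\quad\m'(x)\leq\m'(y)
\qquad(x,y\in S).$$
\end{thm}

\begin{proof}
{\em Existence.} If $x<y$, then appending $y$ to a chain ending in $x$
increases its sum. This gives (M1), and (M2) holds because $\la(x)$ is
the degree of $\la^*(x)$. Now assume the hypotheses of (M3). Choose a
chain $x_1<\dots<x_n=x$ with sum $\la^*(x)$ and write
$\la^*(x)=f+\e^{\la(x)}$. Then $f=0$ if $n=1$, and $f\leq\la^*(x_{n-1})$
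otherwise. In either case $f<\la^*(y)$. Both sides have degree at most
$\la(x)$, so Lemma~\ref{le:round} yields $\la^*(x)\leq\la^*(y)$.

{\em Uniqueness.} The maps $\m$ and $\m'$ are strictly increasing, by
(M1), (M2) and (L1). We prove the following by induction on
$\la_0(x)+\la_0(y)$.
\begin{quote}
One of the relations $<$, $=$, $>$ holds between $\m(x)$ and $\m(y)$,
and the same relation holds between $\m'(x)$ and $\m'(y)$.
\end{quote}
The induction hypothesis applies to the pairs $(x',y)$ with $x'<x$ and
to the pairs $(x,y')$ with $y'<y$. Its first half shows that $\m$ falls
under one of the three cases below, and its second half shows that $\m'$
falls under the same case. (When there are no such pairs, both maps fall
under the third.)
\begin{enumerate}
\item $\m(x')\geq\m(y)$ for some $x'<x$. Then $\m(x)>\m(x')\geq\m(y)$.
\item $\m(y')\geq\m(x)$ for some $y'<y$. Then $\m(y)>\m(y')\geq\m(x)$.
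\item $\m(x')<\m(y)$ for all $x'<x$, and $\m(y')<\m(x)$ for all $y'<y$.
If $\la(x)=\la(y)$, then (M3) applies in both directions and gives
$\m(x)=\m(y)$. If $\la(x)>\la(y)$, then (M3) and (M2) give
$\m(x)<\m(y)$. If $\la(x)<\la(y)$, they give $\m(x)>\m(y)$.
\end{enumerate}
In each case the same reasoning gives the same relation for $\m'$, which
finishes the induction.
\end{proof}

\begin{rem}
The uniqueness proof uses (L3) only to justify the induction. It remains
valid if (L3) is weakened to the descending chain condition on $S$,
since one may then use induction on $S\times S$ with the product order.
\end{rem}

\section{The Gabriel-Roiter measure}

\subsection*{Length categories}
Let $\A$ be an {\em abelian length category}. Thus $\A$ is abelian, its
isomorphism classes form a set, and every object has a finite
composition series. A {\em length function} on $\A$ assigns to each
object $X$ a real number $\ell(X)\geq 0$, in such a way that $\ell$ is
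additive on short exact sequences and vanishes precisely on the zero
objects.

We denote by $\ind\A$ the set of indecomposable objects up to
isomorphism. For $X,Y\in\ind\A$, write $X\subseteq Y$ if there is a
monomorphism $X\to Y$, and $X\subset Y$ if in addition $X\not\cong Y$.

\begin{lem}\label{le:cat}
Let $\ell$ be a length function on $\A$. Then $\subseteq$ is a partial
order on $\ind\A$, and $\ell\colon\ind\A\to\bbR$ satisfies {\rm
(L1)--(L3)}.
\end{lem}
\begin{proof}
A non-invertible monomorphism $X\to Y$ has a non-zero cokernel, so
$\ell(X)<\ell(Y)$. This proves (L1) and shows that the reflexive and
transitive relation $\subseteq$ is antisymmetric. Condition (L2) holds
in $\bbR$. For (L3), take a composition series $0=X_0,X_1,\dots,X_n=X$
and a subobject $U$ of $X$. Each quotient $(U\cap X_i)/(U\cap X_{i-1})$
embeds into the simple object $X_i/X_{i-1}$. Hence $\ell(U)$ is one of
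the finitely many subsums of $\sum_{i=1}^n\ell(X_i/X_{i-1})$.
\end{proof}

\subsection*{The main theorem}
By Lemma~\ref{le:cat}, the chain length function $\ell^*$ is defined on
$\ind\A$. It is called the {\em Gabriel-Roiter measure} with respect to
$\ell$. We obtain the main result of \cite{K1}.

\begin{thm}[Krause]
Fix a length function $\ell$ on an abelian length category $\A$, and
consider the following conditions on a map $\m$ from $\ind\A$ to a
partially ordered set, where all objects run through $\ind\A$.
\begin{enumerate}
\item[(GR1)] If $X\subseteq Y$, then $\m(X)\leq\m(Y)$.
\item[(GR2)] If $\m(X)=\m(Y)$, then $\ell(X)=\ell(Y)$.
\item[(GR3)] If $\ell(X)\geq\ell(Y)$ and $\m(X')<\m(Y)$ for all
$X'\subset X$, then $\m(X)\leq\m(Y)$.
\end{enumerate}
The Gabriel-Roiter measure $\ell^*$ satisfies these conditions, and for
every map $\m$ satisfying them we have
$$\m(X)\leq\m(Y)\quad\Longleftrightarrow\quad\ell^*(X)\leq\ell^*(Y)
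\qquad(X,Y\in\ind\A).$$
\end{thm}
\begin{proof}
This is Theorem~\ref{th:poset} for $S=\ind\A$ and $\la=\ell$, which
applies by Lemma~\ref{le:cat}.
\end{proof}

\end{document}
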